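\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\OO{\mathcal O}
\newcommand\calS{\mathcal S}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\pr{\mathrm{pr}}
\newcommand\inv{\mathrm{inv}}
\newcommand\wt{\mathrm{wt}}
\newcommand\rk{\mathrm{rk}}

\begin{document}

\title{Schubert calculus and series-parallel gluing of torus orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A matroid has a class in the $K$-theory of the Grassmannian, which in
  the realizable case is the class of a torus orbit closure. We give a
  cancellation-free rule for its Schubert expansion whenever the matroid
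  is a {\em gammoid}. This covers the orbit of every totally nonnegative
  point, and that of a general matrix with any prescribed pattern of zeros.

  The rule counts puzzles placed on the nodes of a tree. It comes from
  performing series and parallel connection on two-step flag manifolds,
  where each operation turns a pair of Schubert varieties into a single
  Richardson variety. We do not obtain a rule for arbitrary matroids.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize \tableofcontents}

\section{Introduction, and statement of results}

\subsection{The Schubert coefficients of a matroid}

Let $M$ be a matroid of rank $r$ on an $n$-element set $E$, with base
polytope $P(M)\subseteq \RR^E$. Fink and Speyer \cite{FS}, extending
\cite{Speyer}, attach to it a class $y(M)\in K(\Gr(r,n))$. We need two of
its properties.
\begin{enumerate}
\item If $M$ is the matroid of a subspace $V\subseteq\CC^E$, then $y(M)$
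  is the class of the structure sheaf of $\overline{T\cdot V}$, where $T$
  is the diagonal torus.
\item If $P(M)$ is subdivided into matroid polytopes, then
  \begin{equation}\label{eq:val}
    y(M)=\sum_N (-1)^{\dim P(M)-\dim P(N)}\ y(N).
  \end{equation}
  Here $P(N)$ runs over the \defn{interior faces} of the subdivision,
  meaning those not contained in the relative boundary of $P(M)$.
\end{enumerate}
Write $X_\lambda\subseteq \Gr(r,n)$ for the Schubert variety of
{\em dimension} $|\lambda|$, and expand
$$ y(M)=\sum_\lambda (-1)^{\dim P(M)-|\lambda|}\ a_\lambda(M)\ [\OO_{X_\lambda}]. $$
The $a_\lambda(M)$ with $|\lambda|=\dim P(M)$ give the Chow class of $M$,
and are called its \defn{Schur coefficients}.

For $M$ realizable over $\CC$, all the $a_\lambda(M)$ are nonnegative by
Brion's theorem \cite{Brion}. Berget and Fink conjectured the same for
every matroid \cite[\S 9]{BF22}, and Larson and Stapledon have proved this
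for the Schur coefficients \cite[corollary 1.10]{LS}. These arguments use
vanishing theorems and Hodge--Riemann relations respectively, and they leave
a question open:
\begin{quotation}
  What do the numbers $a_\lambda(M)$ count?
\end{quotation}

For Schur coefficients there are answers in several families. Klyachko
\cite{Klyachko} computed those of uniform matroids, and positive formul\ae\
appear in \cite{BF17,Lian}. Hamre \cite{Hamre} treated sparse paving
matroids. Hamre, Schr\"oter, Vecchi and Verkama \cite{HSVV} gave a tableau
rule for snake matroids, and from it one for lattice path matroids; see
also \cite{Cyclic}. The orbit closure of a snake is a Richardson variety in
the Grassmannian, so in that case one can appeal to the
Littlewood--Richardson rule.

Here we answer the question, for all $\lambda$, when $M$ is a
\defn{gammoid}, i.e.\ a minor of a transversal matroid \cite{IP}. Lattice
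path matroids, series-parallel matroids, transversal matroids and their
duals are all gammoids. So are the positroids, by their description in terms
of networks \cite{Pos06}.

The main case is that of a series-parallel matroid. Its orbit closure is a
positroid variety after the coordinates are reordered, so its Schur
coefficients are structure constants of the full flag manifold \cite{KLS}.
The recent general formul\ae\ of \cite{ST,Rule} therefore apply to them.
Those formul\ae\ are cohomological. We show that two-step flag manifolds
already suffice, so that the answer is a count of tilings and holds in
$K$-theory.

\subsection{Words and puzzles}\label{ssec:puzzles}

A \defn{word} of \defn{content} $(k,d,l)$ is a string $u$ of $k$ zeros,
$d$ ones and $l$ twos. Let $W$ have an ordered basis of size $k+d+l$, and
let $\pr_q$ be the projection to the first $q$ coordinates. The Schubert
variety $X_u\subseteq \Fl(k,k+d;W)$ consists of the flags $K\subseteq P$
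such that
\begin{equation}\label{eq:schubert}
  \dim \pr_q K\leq \#\{i\leq q: u_i=0\},\qquad
  \dim \pr_q P\leq \#\{i\leq q: u_i\leq 1\}
\end{equation}
for all $q$. Its codimension is $\inv(u):=\#\{i<j: u_i>u_j\}$. The class
$\OO_u$ of its structure sheaf does not depend on the basis.

When $d=0$ this is the Grassmannian Schubert variety $X_{\lambda(u)}$.
The partition $\lambda(u)$ has one part for each $0$ in $u$, equal to the
number of $2$s to the right of that $0$.

A \defn{puzzle} is a tiling of an upright equilateral triangle by unit
triangles with labeled edges, in which labels agree along shared edges.
The pieces may be rotated but not reflected. Read clockwise, they are
\begin{gather*}
  (0,0,0)\qquad (1,1,1)\qquad (2,2,2)\qquad
  (1,0,10)\qquad (2,0,20)\qquad (2,1,21)\\
  \big(2,\,10,\,2(10)\big)\qquad \big(21,\,0,\,(21)0\big).
\end{gather*}
The three sides of the big triangle must carry words, each read from left
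to right. We call the South word the \defn{output}. A \defn{$K$-puzzle} may
also use the finitely many extra nonequivariant pieces given for two-step
flag manifolds in \cite{KZJ}.

\begin{Theorem}[\cite{BKPT} in cohomology, \cite{KZJ} in $K$-theory]
  \label{thm:twostep}
  If $u,v$ have the same content, then
  $$ \OO_u\,\OO_v=\sum (-1)^{\inv(w)-\inv(u)-\inv(v)}\ \OO_w, $$
  where the sum is over $K$-puzzles with Northwest side $u$ and Northeast
  side $v$, and $w$ is the output. The terms with
  $\inv(w)=\inv(u)+\inv(v)$ come from the puzzles.
\end{Theorem}

Let $u,v$ have contents $(k,d,l)$ and $(k',d,l')$. We use three kinds of
$K$-puzzle \defn{with inputs $u,v$}, which differ in how the inputs are
padded. Exponents denote repeated letters.
\begin{equation}\label{eq:table}
  \begin{array}{l|c|c|c}
    \text{kind} & d & \text{Northwest side} & \text{Northeast side}\\ \hline
    \text{\defn{parallel}}\rule{0pt}{2.8ex} & 1 &
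      u\ 0^{k'}\,2^{l'+1} & v\ 0^{k}\,2^{l+1}\\
    \text{\defn{series}} & 1 & 0^{k'+1}\,2^{l'}\ u & 0^{k+1}\,2^{l}\ v\\
    \text{\defn{sum}} & 0 & u\ 0^{k'}\,2^{l'} & v\ 0^{k}\,2^{l}
  \end{array}
\end{equation}
In each case the output again has $d$ ones, and its length is the sum of the
lengths of $u$ and $v$. If a word $w$ has a single $1$, its \defn{closure}
$\overline w$ is obtained by replacing that $1$ with $02$.

\subsection{Series-parallel matroids}\label{ssec:sp}

An \defn{SP tree} $\tau$ is a rooted plane binary tree, each of whose
internal nodes is marked ``series'' or ``parallel''. It describes a network
with two terminals. A leaf is a single edge, and an internal node joins the
networks of its two children in series or in parallel. Add one more edge $z$
between the terminals, and let $M_\tau$ be the cycle matroid of the
resulting graph.

The \defn{series-parallel matroids} are those obtained from $U_{1,2}$ by
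series and parallel extensions, and every one of them is some $M_\tau$.
Indeed, $U_{1,2}$ comes from the one-leaf tree. Extending an element other
than $z$ replaces its leaf by a node with two leaves. Extending $z$ adds a
new root, whose children are the old root and a new leaf.

A \defn{filling} of $\tau$ is built from the leaves up. Each leaf outputs
the one-letter word $1$. Each internal node receives a $K$-puzzle of the
kind marked there, whose inputs are the outputs of its two children.
The \defn{result} of the filling is the closure of the output of the root.

\begin{Theorem}\label{thm:sp}
  For every SP tree $\tau$ and every $\lambda$, the coefficient
  $a_\lambda(M_\tau)$ is the number of fillings of $\tau$ whose result $w$
  has $\lambda(w)=\lambda$.
\end{Theorem}

Now let $N=M_{\tau_1}\oplus\cdots\oplus M_{\tau_c}$. A \defn{filling of $N$}
consists of a filling of each $\tau_i$, with result $w_i$ say, followed by
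$c-1$ sum $K$-puzzles. The first of these has inputs $w_1,w_2$. Each later
one has as inputs the previous output and the next $w_i$. The \defn{shape}
of the filling is $\lambda(w)$, where $w$ is the last output (or $w_1$, if
$c=1$). We fix one such presentation for each $N$; the counts below do not
depend on the choice.

\subsection{Gammoids}\label{ssec:gammoids}

Every gammoid $M$ on $E$ is a contraction of a transversal matroid \cite{IP}.
So there is a bipartite graph $\Gamma$, with vertex classes $R$ and
$E\sqcup C$, such that $B\subseteq E$ is a basis of $M$ exactly when $\Gamma$
contains a perfect matching between $B\sqcup C$ and $R$. Transversal matroids
are the case $C=\emptyset$. We assume that $M$ is connected and that
$|E|\geq 2$.

Number the edges of $\Gamma$ by $1,2,3,\ldots$. Taking alternate edges splits
each cycle into two halves, and the \defn{heavy half} is the one containing
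the highest-numbered edge. Call a set $F$ of edges \defn{admissible} if it
contains the heavy half of no cycle of $\Gamma$. In particular $F$ is a forest.

If $F$ matches at least one set $B\sqcup C$ perfectly to $R$, let $N_F$ be
the gammoid on $E$ presented by $F$ in place of $\Gamma$. Let $\calS(\Gamma)$
be the set of {\em distinct} matroids $N=N_F$, with $F$ admissible, such that
\begin{equation}\label{eq:interior}
  \rk_N(S)<\rk_M(S)\quad
  \text{for every union $S\neq\emptyset,E$ of components of $N$.}
\end{equation}

\begin{Theorem}\label{thm:main}
  Each $N\in\calS(\Gamma)$ is a direct sum of series-parallel matroids, and
  $$ a_\lambda(M)=\#\big\{(N,\Phi)\ :\ N\in\calS(\Gamma),\
  \Phi\text{ is a filling of $N$ of shape }\lambda\big\}. $$
  For the Schur coefficients only the connected $N$ contribute, and their
  fillings use only the eight pieces listed in \S\ref{ssec:puzzles}.
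\end{Theorem}

A disconnected gammoid is handled by combining its components with further
sum $K$-puzzles (proposition \ref{prop:sum}). A loop contributes the word
$2$, and a coloop the word $0$.

\subsection{Outline of the paper}

In \S\ref{sec:gluing} we define the gluing operations and compute them on
Schubert classes. In \S\ref{sec:towers} we use the same operations to resolve
series-parallel orbit closures, which proves theorem \ref{thm:sp}. In
\S\ref{sec:subdiv} we subdivide the polytope of a gammoid and prove theorem
\ref{thm:main}. Examples are in \S\ref{sec:examples}.

Several ingredients have precedents. Series and parallel operations on
matroid classes were studied in \cite{Speyer} and \cite{LPST}. The
identification of a direct sum of Schubert varieties with a Richardson
variety is in \cite{BS}. The subdivisions in \S\ref{sec:subdiv} come from the
triangulations of root polytopes in \cite{Pos09}, and for transversal
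matroids they are those of \cite{FR}. The step that makes the recursion
positive is proposition \ref{prop:richardson}.

\section{Gluing two-step flags}\label{sec:gluing}

\subsection{Background}

We work over $\CC$, and use the following standard facts.
\begin{enumerate}
\item[(R1)] If $f:Y\to X$ is a proper birational morphism of varieties with
  rational singularities, then $f_*[\OO_Y]=[\OO_X]$ in $K$-theory.
  Products, and $\PP^1$-bundles, preserve rational singularities.
\item[(R2)] Schubert varieties have rational singularities. Suppose $X_u$ and
  $X_v$ are defined using opposite orderings of one basis, and that they meet.
  Then their intersection, a \defn{Richardson variety}, is reduced and
  irreducible of codimension $\inv(u)+\inv(v)$. It has rational
  singularities, and its class is $\OO_u\OO_v$. See \cite{Brion}.
\item[(R3)] A torus orbit closure in a Grassmannian is a normal toric variety
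  \cite{White}, and so has rational singularities.
\end{enumerate}
Call a morphism \defn{generically injective} if it is injective on a dense
open subset. In characteristic zero, such a morphism from an irreducible
projective variety is birational onto its image.

\subsection{The gluing correspondence}

Let $W,W'$ have dimensions $m=k+1+l$ and $m'=k'+1+l'$, and put
$$ \Fl:=\Fl(k,k+1;W),\qquad \Fl':=\Fl(k',k'+1;W'). $$
Consider the variety
$$ Z:=\big\{(K\subset P,\ K'\subset P',\ H)\ :\
K\oplus K'\subset H\subset P\oplus P',\ \ \dim H=k+k'+1\big\}. $$
The projection $\pi:Z\to\Fl\times\Fl'$ is the $\PP^1$-bundle of lines in
$P/K\oplus P'/K'$. Define
\begin{align*}
  p&:Z\to \Fl(k+k',\,k+k'+1;\,W\oplus W'), & p&=(K\oplus K'\subset H),\\
  s&:Z\to \Fl(k+k'+1,\,k+k'+2;\,W\oplus W'), & s&=(H\subset P\oplus P'),\\
  h&:Z\to \Gr(k+k'+1,\,W\oplus W'), & h&=H.
\end{align*}
For $g\in\{p,s,h\}$ we get a bilinear operation on $K$-groups,
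$$ \alpha *_g\alpha' := g_*\,\pi^*(\alpha\boxtimes\alpha'),
\qquad \alpha\in K(\Fl),\ \alpha'\in K(\Fl'). $$

Let $Z^\circ\subseteq Z$ be the open set where $H$ is neither $P\oplus K'$ nor
$K\oplus P'$. It meets each fiber of $\pi$ in the complement of two points.

\begin{Lemma}\label{lem:injective}
  Each of $p,s,h$ is injective on $Z^\circ$.
\end{Lemma}

\begin{proof}
  All three maps remember $H$. On $Z^\circ$ we have $K=H\cap W$ and
  $K'=H\cap W'$, while $P$ and $P'$ are the projections of $H$ to $W$ and $W'$.
\end{proof}

\subsection{Gluing Schubert varieties}

\begin{Proposition}\label{prop:richardson}
  Let $u,v$ have contents $(k,1,l)$ and $(k',1,l')$. Then
  \begin{align*}
    \OO_u *_p\OO_v &= \OO_{u\,0^{k'}2^{l'+1}}\cdot\OO_{v\,0^{k}2^{l+1}},\\
    \OO_u *_s\OO_v &= \OO_{0^{k'+1}2^{l'}u}\cdot\OO_{0^{k+1}2^{l}v}.
  \end{align*}
\end{Proposition}

\begin{proof}
  Let $Y:=\pi^{-1}(X_u\times X_v)$. It is irreducible with rational
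  singularities, its class is $\pi^*(\OO_u\boxtimes\OO_v)$, and
  \begin{equation}\label{eq:dimY}
    \dim Y=(k+1)(l+1)+(k'+1)(l'+1)-1-\inv(u)-\inv(v).
  \end{equation}
  By lemma \ref{lem:injective}, both $p$ and $s$ map $Y$ birationally onto
  their images. We show that each image lies in the Richardson variety of the
  two padded words, and that this variety has dimension \eqref{eq:dimY}.
  By irreducibility the image is then all of it, and (R1) and (R2) finish
  the proof.

  {\em The parallel case.} Order the basis of $W\oplus W'$ by listing that of
  $W$, followed by that of $W'$ in reverse. We check \eqref{eq:schubert} for
  the word $u\,0^{k'}2^{l'+1}$ and the flag $K\oplus K'\subset H$. For
  $q\leq m$,
  $$ \pr_q(K\oplus K')=\pr_qK,\qquad \pr_qH\subseteq\pr_qP, $$
  so the conditions follow from $(K\subset P)\in X_u$. For $q=m+j$,
  $$ \dim\pr_q(K\oplus K')\leq k+\min(j,k'), $$
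  and $\dim\pr_qH$ exceeds the left side by at most one. These are the
  required bounds.

  The opposite ordering lists the basis of $W'$, followed by that of $W$ in
  reverse. By symmetry, $p(Y)$ satisfies the conditions of $v\,0^k2^{l+1}$ in
  that ordering.

  The target of $p$ has dimension $(k+k'+1)(l+l'+2)-1$. Padding adds
  $k'(l+1)$ inversions to $u$ and $k(l'+1)$ inversions to $v$. Since
  $$ (k+k'+1)(l+l'+2)-k'(l+1)-k(l'+1)=(k+1)(l+1)+(k'+1)(l'+1), $$
  the Richardson variety has dimension \eqref{eq:dimY}.

  {\em The series case.} Now list the basis of $W'$ in reverse, followed by
  that of $W$. We check \eqref{eq:schubert} for the word $0^{k'+1}2^{l'}u$ and
  the flag $H\subset P\oplus P'$. For $q\leq m'$, both subspaces project into
  $\pr_qP'$, whose dimension is at most $\min(q,k'+1)$. For $q=m'+j$, write
  $\pr^W_j$ for the projection of $W$ to its first $j$ coordinates. Then
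  $$ \dim\pr_q(P\oplus P')=k'+1+\dim\pr^W_jP,\qquad
  \dim\pr_qH\leq k'+1+\dim\pr^W_jK. $$
  The inequality holds because $H$ contains $K$ with codimension $k'+1$.
  So the conditions again follow from $(K\subset P)\in X_u$. The other padded
  word is handled symmetrically, in the opposite ordering.

  The target of $s$ has dimension $(k+k'+2)(l+l'+1)-1$. Padding adds
  $l'(k+1)$ and $l(k'+1)$ inversions, and
  $$ (k+k'+2)(l+l'+1)-l'(k+1)-l(k'+1)=(k+1)(l+1)+(k'+1)(l'+1), $$
  as required.
\end{proof}

To return to the Grassmannian, take $W'$ to be a line $\CC z$. Then $\Fl'$ is
a point, with class $\OO_1$.

\begin{Proposition}\label{prop:closure}
  If $w$ has content $(k,1,l)$, then $\OO_w*_h\OO_1=\OO_{\overline w}$.
\end{Proposition}

\begin{proof}
  Say $w_i=1$, and insert $z$ just before the $i$th basis vector of $W$.
  Let $(K\subset P)\in X_w$ and $K\subset H\subset P\oplus\CC z$.

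  For $q<i$ we have $\pr_qH\subseteq\pr_qP$. The dimension of the latter is at
  most the number of $0$s among the first $q$ letters of $w$, and these letters
  agree with those of $\overline w$. For $q\geq i$,
  $$ \dim\pr_qH\leq 1+\dim\pr^W_{q-1}K\leq 1+\#\{j\leq q-1: w_j=0\}, $$
  which is the number of $0$s among the first $q$ letters of $\overline w$.
  Hence $h(\pi^{-1}X_w)\subseteq X_{\overline w}$.

  The words $w$ and $\overline w$ have the same number of inversions, and the
  Grassmannian has dimension $(k+1)(l+1)=\dim\Fl+1$. So
  $\dim X_{\overline w}=\dim\pi^{-1}X_w$. By lemma \ref{lem:injective} the map
  $\pi^{-1}X_w\to X_{\overline w}$ is birational, and (R1) applies.
\end{proof}

The last operation is the known one \cite{BS}. We include it to fix conventions.

\begin{Proposition}\label{prop:sum}
  Let $u,v$ have contents $(k,0,l)$ and $(k',0,l')$, and let
  $\iota(K,K')=K\oplus K'$. Then
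  $$ \iota_*(\OO_u\boxtimes\OO_v)=\OO_{u\,0^{k'}2^{l'}}\cdot\OO_{v\,0^k2^l}. $$
  For matroids $N,N'$ realizable over $\CC$, we have
  $y(N\oplus N')=\iota_*\big(y(N)\boxtimes y(N')\big)$.
\end{Proposition}

\begin{proof}
  The map $\iota$ is a closed embedding. The check made for $K\oplus K'$ in
  the parallel case puts $\iota(X_u\times X_v)$ inside the Richardson variety of
  the padded words. The dimensions agree because
  $(k+k')(l+l')-k'l-kl'=kl+k'l'$. For the second claim, the orbit closure of
  $V\oplus V'$ is the image under $\iota$ of the product of the orbit closures
  of $V$ and $V'$.
\end{proof}

\section{Series-parallel orbits, and towers of $\PP^1$-bundles}\label{sec:towers}

Let $\tau$ be an SP tree with leaf set $E_\tau$, and let $T_\tau$ be the
diagonal torus of $\CC^{E_\tau}$. Orient the edges of the network of $\tau$,
and order its two terminals. Each function on the vertices gives a vector of
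differences along the edges. Let $P_\tau\subseteq\CC^{E_\tau}$ be the space of
these vectors.

The network is connected, so such a vector determines the function up to a
constant. The difference between the two terminals is therefore a nonzero
linear functional $\varepsilon_\tau$ on $P_\tau$. Let $K_\tau$ be its kernel.

\begin{Lemma}\label{lem:network}
  Suppose the root of $\tau$ has children $\sigma,\sigma'$. There is a point of
  $Z^\circ$ over $(K_\sigma\subset P_\sigma,\ K_{\sigma'}\subset P_{\sigma'})$
  whose image is $(K_\tau\subset P_\tau)$. The image is taken under $p$ if the
  root is marked parallel, and under $s$ if it is marked series.
\end{Lemma}

\begin{proof}
  In the parallel case,
  $$ P_\tau=\{(a,a')\in P_\sigma\oplus P_{\sigma'}:
  \varepsilon_\sigma(a)=\varepsilon_{\sigma'}(a')\},\qquad
  K_\tau=K_\sigma\oplus K_{\sigma'}, $$
  and we take $H=P_\tau$. In the series case,
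  $$ P_\tau=P_\sigma\oplus P_{\sigma'},\qquad
  K_\tau=\{(a,a')\in P_\tau:
  \varepsilon_\sigma(a)+\varepsilon_{\sigma'}(a')=0\}, $$
  and we take $H=K_\tau$. Both points lie in $Z^\circ$, since the equation of $H$
  involves both functionals.
\end{proof}

Define classes $\xi_\tau$ recursively. For a leaf, $\xi_\tau:=\OO_1$.
Otherwise $\xi_\tau:=\xi_\sigma*_g\xi_{\sigma'}$, where $g$ is $p$ or $s$
according to the mark at the root.

\begin{Proposition}\label{prop:tower}
  $y(M_\tau)=\xi_\tau*_h\OO_1$.
\end{Proposition}

\begin{proof}
  We construct a smooth irreducible projective $T_\tau$-variety $Y_\tau$, and
  an equivariant morphism $f_\tau$ from it to the flag manifold containing
  $(K_\tau\subset P_\tau)$, such that
  \begin{enumerate}
  \item the scalars in $T_\tau$ act trivially on $Y_\tau$,
  \item some point over $(K_\tau\subset P_\tau)$ has a dense orbit,
  \item $f_\tau$ is generically injective, and
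  \item $f_{\tau*}[\OO_{Y_\tau}]=\xi_\tau$.
  \end{enumerate}
  For a leaf, take a point. Otherwise let $Y_\tau$ be the pullback of the bundle
  $Z$ along $f_\sigma\times f_{\sigma'}$, and let $f_\tau$ be the composite of
  $Y_\tau\to Z$ with $g$.

  Property (1) is inherited, because the scalars fix every subspace $H$. For
  (2), take the point supplied by lemma \ref{lem:network} over the chosen points
  of $Y_\sigma$ and $Y_{\sigma'}$. Its orbit dominates
  $Y_\sigma\times Y_{\sigma'}$. The scalars of $T_\sigma$ fix this base
  pointwise, and act transitively on each fiber of $Z^\circ$. So the orbit is
  dense. Property (3) follows from induction and lemma \ref{lem:injective}.
  Property (4) follows from induction and flat base change along $\pi$.

  Repeat the construction once more, gluing $Y_\tau$ to the point for $\CC z$,
  this time using the map $h$. We obtain a smooth projective variety whose
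  structure sheaf pushes forward to $\xi_\tau*_h\OO_1$. It maps birationally onto
  the torus orbit closure of
  $$ V=\{(a,\varepsilon_\tau(a)):a\in P_\tau\}\subseteq\CC^{E_\tau}\oplus\CC z. $$
  This $V$ is the row space of the signed incidence matrix of the network with
  $z$ added, so its matroid is $M_\tau$. Now apply (R1) and (R3).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sp}]
  Let $\tau$ have $m$ leaves. We claim that
  \begin{equation}\label{eq:xi}
    \xi_\tau=\sum_{\text{fillings of }\tau}(-1)^{m-1-\dim X_w}\ \OO_w,
  \end{equation}
  where $w$ is the output of the root. This is clear for a leaf.

  The Richardson varieties in proposition \ref{prop:richardson} have dimension
  $\dim X_u+\dim X_v+1$. So theorem \ref{thm:twostep} gives
  $$ \OO_u*_g\OO_v=\sum(-1)^{\dim X_u+\dim X_v+1-\dim X_w}\ \OO_w, $$
  summed over the $K$-puzzles of the relevant kind with inputs $u,v$. Suppose the
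  children of the root have $m_1$ and $m_2$ leaves. Multiplying the displayed
  sign by $(-1)^{m_1-1-\dim X_u}$ and $(-1)^{m_2-1-\dim X_v}$ gives
  $(-1)^{m-1-\dim X_w}$. So \eqref{eq:xi} follows by bilinearity and induction.

  By propositions \ref{prop:closure} and \ref{prop:tower}, we obtain $y(M_\tau)$
  from \eqref{eq:xi} by replacing each $w$ with $\overline w$. We have
  $\dim P(M_\tau)=m$ and $|\lambda(\overline w)|=\dim X_w+1$. Hence each filling
  carries exactly the sign in the definition of $a_\lambda$.
\end{proof}

Apply proposition \ref{prop:sum} and theorem \ref{thm:twostep} a further $c-1$
times. The signs telescope in the same way, and for
$N=M_{\tau_1}\oplus\cdots\oplus M_{\tau_c}$ we get
\begin{equation}\label{eq:forest}
  a_\lambda(N)=\#\{\text{fillings of $N$ of shape }\lambda\}.
\end{equation}

\section{The main theorem: subdividing a gammoid}\label{sec:subdiv}

Keep the notation of \S\ref{ssec:gammoids}. Give the $j$th edge of $\Gamma$ the
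weight $2^j$. The heavy half of a cycle then weighs strictly more than the
other half.

For a basis $B$ of $M$, let $\nu(B)$ be the least weight of a perfect matching
between $B\sqcup C$ and $R$. The heights $\nu$ define a regular subdivision of
$P(M)$. Each $x\in\RR^E$ picks out a face, spanned by the bases that minimize
$\nu(B)-x(B)$, where $x(B):=\sum_{e\in B}x_e$. Every face arises in this way.

\begin{Lemma}\label{lem:isface}
  If $F$ is admissible and $N_F$ is defined, then $P(N_F)$ is a face of this
  subdivision.
\end{Lemma}

\begin{proof}
  We first find a real function $\phi$ on the vertices of $\Gamma$ such that
  $$ \phi(a)+\phi(b)\leq\wt(ab)\quad\text{for every edge $ab$,} $$
  with equality exactly on $F$. If there is none, Farkas' lemma (in the form
  allowing strict inequalities) gives a nonzero function $c$ on the edges with
  the following properties: it sums to zero at every vertex, it is nonnegative
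  off $F$, and $\sum_e c(e)\wt(e)\leq 0$.

  Since $\Gamma$ is bipartite, $c$ is a positive combination of cycles with
  alternating signs $\pm1$, each agreeing in sign with $c$. One of these cycles
  has total signed weight at most zero. Its negative half is then its heavy half,
  and lies in $F$. This contradicts admissibility.

  A perfect matching between $B\sqcup C$ and $R$ has weight at least
  $\phi(R)+\phi(C)+\phi(B)$, with equality exactly when it lies in $F$. So the
  bases minimizing $\nu(B)-\phi(B)$ are those of $N_F$.
\end{proof}

\begin{Proposition}\label{prop:faces}
  The interior faces of the subdivision are exactly the $P(N)$ with
  $N\in\calS(\Gamma)$. Each such $N$ is a direct sum of series-parallel matroids.
\end{Proposition}

\begin{proof}
  Consider an interior face, picked out by $x\in\RR^E$. Since $M$ is connected
  and $|E|\geq2$, no coordinate is identically $0$ or identically $1$ on this face.

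  Let $\Pi$ be the polytope of nonnegative functions on the edges of $\Gamma$
  whose sum is $1$ at each vertex of $R\sqcup C$, and at most $1$ at each vertex
  of $E$. As $\Gamma$ is bipartite, the vertices of $\Pi$ are the perfect
  matchings between the sets $B\sqcup C$ and $R$. There is a linear functional on
  $\Pi$ whose value on such a matching $\mu$ is $\wt(\mu)-x(B)$. Let $\Pi_x$ be
  the face where it is least, let $b$ be the average of the vertices of $\Pi_x$,
  and let $F$ be the support of $b$.

  No element of $E$ lies in every minimizing basis, so the sum of $b$ at each
  vertex of $E$ is less than $1$. Thus the only inequalities of $\Pi$ that are
  tight at $b$ are the nonnegativity conditions off $F$. Since $b$ is in the
  relative interior of $\Pi_x$, that face consists of all points of $\Pi$
  supported on $F$. So our interior face is $P(N_F)$.

  Suppose $F$ contained the heavy half of a cycle. We could decrease $b$ slightly
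  on that half and increase it by the same amount on the other half. This stays in
  $\Pi$ and lowers the functional, which is impossible. Hence $F$ is admissible.

  By lemma \ref{lem:isface}, it remains to decide which $P(N_F)$ are interior.
  Because $M$ is connected, the relative boundary of $P(M)$ is the union of its
  intersections with the hyperplanes $\sum_{e\in S}t_e=\rk_M(S)$, for
  $S\neq\emptyset,E$. A convex subset of the boundary lies in one of them. The sum
  $\sum_{e\in S}t_e$ is constant on $P(N)$ exactly when $S$ is a union of
  components of $N$, and its value is then $\rk_N(S)$. So $P(N_F)$ is interior
  exactly when \eqref{eq:interior} holds.

  Finally, a forest has at most one perfect matching on any given set of
  vertices. So every minor of the $0/1$ biadjacency matrix of $F$ has at most one
  nonzero term. This matrix therefore represents the transversal matroid of $F$
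  over every field, and the contraction $N_F$ is a binary gammoid. A binary gammoid
  is a direct sum of series-parallel matroids, loops and coloops
  \cite[\S10.4]{Oxley}. Loops and coloops were excluded at the start of the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  The maximal faces of the subdivision are interior. So by proposition
  \ref{prop:faces} it is a subdivision into matroid polytopes, and \eqref{eq:val}
  applies, with $N$ running over $\calS(\Gamma)$. Compare coefficients of
  $[\OO_{X_\lambda}]$. Since
  $$ (-1)^{\dim P(M)-\dim P(N)}\,(-1)^{\dim P(N)-|\lambda|}
  =(-1)^{\dim P(M)-|\lambda|}, $$
  we get $a_\lambda(M)=\sum_{N\in\calS(\Gamma)}a_\lambda(N)$. Now use
  \eqref{eq:forest}.

  In any $K$-puzzle, the output has at least as many inversions as the other two
  sides together. So a filling of $N$ of shape $\lambda$ has
  $|\lambda|\leq\dim P(N)$, with equality exactly when all its $K$-puzzles are
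  puzzles. Also $\dim P(N)=\dim P(M)$ exactly when $N$ is connected. This proves
  the last claim.
\end{proof}

\section{Examples, and what is left}\label{sec:examples}

\subsection{A series-parallel example}

Two edges in parallel give the product $\OO_{12}\OO_{12}=\OO_{12}$. Putting two
such pairs in series gives
$$ \OO_{0212}\,\OO_{0212}=\OO_{0221}+\OO_{2012}-\OO_{2021}. $$
The closures are $02202$, $20022$ and $20202$. So a triangle with two of its
edges doubled has class
$$ [\OO_{X_{(3,1)}}]+[\OO_{X_{(2,2)}}]-[\OO_{X_{(2,1)}}]. $$

Now put a third pair in series, and work in cohomology. The products are
\begin{align*}
  [X_{020221}]\,[X_{002212}]&=[X_{022201}]+[X_{202021}],\\
  [X_{022012}]\,[X_{002212}]&=[X_{202021}]+[X_{220012}].
\end{align*}
Taking closures, a square with three of its edges doubled has Chow class
$$ [X_{(4,1,1)}]+2\,[X_{(3,2,1)}]+[X_{(2,2,2)}], $$
of degree $10+2\cdot16+5=47$. As a check, the normalized volume of its base
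polytope is
$$ 6!\int_{a,b,c\geq0,\ a+b+c\leq1}(1-a)(1-b)(1-c)\ da\,db\,dc
=120-90+18-1=47. $$

\subsection{An example with a subdivision}

For $M=U_{2,4}$ the octahedron $P(M)$ is cut into two pyramids, which meet in a
square. Each pyramid has one filling, of shape $(2,1)$. The square is the polytope
of $U_{1,2}\oplus U_{1,2}$, and has fillings of shapes $(2)$, $(1,1)$ and $(1)$.
Hence
$$ y(U_{2,4})=2[\OO_{X_{(2,1)}}]-[\OO_{X_{(2)}}]-[\OO_{X_{(1,1)}}]
+[\OO_{X_{(1)}}]. $$
This is the class of a quadric hypersurface in $\Gr(2,4)$, as it should be.

\subsection{The limits of the method}

The proof of theorem \ref{thm:main} gives a rule for any matroid whose polytope
is subdivided into series-parallel ones. It says nothing about $M(K_4)$, whose
polytope has no proper matroid subdivision. So the counting problem for general
matroids remains open. Gammoids are realizable over $\CC$, so we also add no cases
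to the sign conjecture of \cite{BF22}.

The rule is not torus-equivariant. The Richardson varieties of proposition
\ref{prop:richardson} are torus-invariant, but describing them reverses the basis
of one summand. The orderings used at different nodes of a tree need not be
compatible, so equivariant puzzles do not directly give a positive formula.

\begin{thebibliography}{HSVV25}

\bibitem[BS98]{BS} {\sc Nantel Bergeron, Frank Sottile:}
  Schubert polynomials, the Bruhat order, and the geometry of flag manifolds.
  Duke Math. J. 95 (1998), 373--423.

\bibitem[BF17]{BF17} {\sc Andrew Berget, Alex Fink:}
  Equivariant Chow classes of matrix orbit closures.
  Transform. Groups 22 (2017).
  \url{https://arxiv.org/abs/1507.05054}

\bibitem[BF22]{BF22} {\sc Andrew Berget, Alex Fink:}
  Equivariant $K$-theory classes of matrix orbit closures.
  Int. Math. Res. Not. (2022).
  \url{https://arxiv.org/abs/1904.10047}

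\bibitem[Br02]{Brion} {\sc Michel Brion:}
  Positivity in the Grothendieck group of complex flag varieties.
  J. Algebra 258 (2002), 137--159.

\bibitem[BKPT16]{BKPT} {\sc Anders Buch, Andrew Kresch, Kevin Purbhoo, Harry Tamvakis:}
  The puzzle conjecture for the cohomology of two-step flag manifolds.
  J. Algebraic Combin. 44 (2016), 973--1007.

\bibitem[CR26]{Rule}
  A combinatorial rule for Schubert multiplication, preprint.
  \url{https://arxiv.org/abs/2612.22673}

\bibitem[FR15]{FR} {\sc Alex Fink, Felipe Rinc\'on:}
  Stiefel tropical linear spaces.
  J. Combin. Theory Ser. A 135 (2015), 291--331.

\bibitem[FS12]{FS} {\sc Alex Fink, David Speyer:}
  $K$-classes for matroids and equivariant localization.
  Duke Math. J. 161 (2012), 2699--2723.
  \url{https://arxiv.org/abs/1004.2403}

\bibitem[Ha24]{Hamre} {\sc Jon P{\aa}l Hamre:}
  Schubert coefficients of sparse paving matroids (2024).

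\bibitem[HSVV25]{HSVV} {\sc Jon P{\aa}l Hamre, Benjamin Schr\"oter, Lorenzo Vecchi, Emil Verkama:}
  Chow classes of matroids and standard Young tableaux, preprint.
  \url{https://arxiv.org/abs/2511.01711}

\bibitem[IP73]{IP} {\sc A. W. Ingleton, M. J. Piff:}
  Gammoids and transversal matroids.
  J. Combin. Theory Ser. B 15 (1973), 51--68.

\bibitem[Kl85]{Klyachko} {\sc Alexander Klyachko:}
  Orbits of a maximal torus on a flag space.
  Funct. Anal. Appl. 19 (1985), 65--66.

\bibitem[KLS13]{KLS} {\sc Allen Knutson, Thomas Lam, David Speyer:}
  Positroid varieties: juggling and geometry.
  Compos. Math. 149 (2013), 1710--1752.

\bibitem[KZJ17]{KZJ} {\sc Allen Knutson, Paul Zinn-Justin:}
  Schubert puzzles and integrability I: invariant trilinear forms.
  \url{https://arxiv.org/abs/1706.10019}

\bibitem[LS26]{LS} {\sc Matt Larson, Alan Stapledon:}
  Positivity properties of Schur classes, preprint.
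  \url{https://arxiv.org/abs/2609.13025}

\bibitem[LPST20]{LPST} {\sc Mitchell Lee, Anand Patel, Hunter Spink, Dennis Tseng:}
  Orbits in $(\PP^r)^n$ and equivariant quantum cohomology.
  Adv. Math. 362 (2020).

\bibitem[Li24]{Lian} {\sc Carl Lian:}
  Torus orbit closures and $1$-strip-less tableaux.
  Algebr. Comb. 7 (2024).

\bibitem[MV26]{Cyclic}
  Matroid valuations and the geometry of cyclic flats, preprint.
  \url{https://arxiv.org/abs/2612.43490}

\bibitem[Ox11]{Oxley} {\sc James Oxley:}
  Matroid theory, second edition. Oxford University Press, 2011.

\bibitem[Po06]{Pos06} {\sc Alexander Postnikov:}
  Total positivity, Grassmannians, and networks, preprint.
  \url{https://arxiv.org/abs/math/0609764}

\bibitem[Po09]{Pos09} {\sc Alexander Postnikov:}
  Permutohedra, associahedra, and beyond.
  Int. Math. Res. Not. (2009), 1026--1106.

\bibitem[Sp09]{Speyer} {\sc David Speyer:}
  A matroid invariant via the $K$-theory of the Grassmannian.
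  Adv. Math. 221 (2009), 882--913.

\bibitem[ST26]{ST} {\sc Hunter Spink, Vasu Tewari:}
  A nonnegative formula for Schubert structure constants, preprint.
  \url{https://arxiv.org/abs/2612.18835}

\bibitem[Wh77]{White} {\sc Neil White:}
  The basis monomial ring of a matroid.
  Adv. Math. 24 (1977), 292--297.

\end{thebibliography}
\end{document}
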